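# The macroscopic codimension-two width conjecture fails in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed Riemannian 3-manifolds of arbitrarily large Urysohn 1-width whose universal covers have 1-width at most 1. They have arbitrarily small volume and large systole, and every null-homologous 1-cycle in them bounds nearby. This answers a question of Alpert, Balitskiy and Guth, and disproves both forms of their macroscopic scalar curvature conjecture in dimension three. We also prove that UW₁(X) ≤ 12(b₁(X)+1)·UW₁(X̃) for every compact Riemannian polyhedron X, so such examples must have large first Betti number.

## 1. Introduction

The Urysohn width UW_k(X) is the infimum of the numbers w for which X maps continuously to a k-dimensional simplicial complex with all fibres of diameter at most w. We write X̃ for the universal cover and b₁(X) = dim H₁(X;ℚ).

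### The problems

Gromov conjectured that an n-manifold with scalar curvature at least 1 has uniformly bounded UW_{n−2}. In dimension three this is a theorem [GL, LM]. Guth [G] proved that small volume of unit balls bounds UW_{n−1}. Seeking a codimension-two counterpart, Alpert, Balitskiy and Guth [ABG] posed the following problems.

**(I)** (Conjecture 3.) There are constants r, δ, C > 0, depending only on n, with this property. If M is a closed n-manifold in which every r-ball has volume at most δ, and every loop in a 1-ball is null-homologous in the concentric 2-ball, then UW_{n−2}(M) ≤ C.

**(II)** (Conjecture 9.) The same conclusion holds, for suitable r, δ, C, under this hypothesis instead: for every x, the r-ball about a lift of x in the universal cover of B(x,2r) has volume at most δ.

**(III)** (Question 10.) Are there closed 3-manifolds with UW₁(M̃) bounded and UW₁(M) arbitrarily large?

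**(IV)** (Conjecture 12, after Alexandrov.) If every null-homologous k-cycle with coefficients in ℚ/ℤ in a path metric space X bounds in its 1-neighbourhood, then UW_k(X) ≤ c_k.

### Previous results

For orientable 3-manifolds, [ABG] proves (I) with C replaced by 24(b₁+1), and asks whether the dependence on b₁ is needed. Isley [I] extended this bound to higher dimensions under stronger filling hypotheses, again with a factor b₁+1. Kumar and Sen [KS] disproved (II) for n ≥ 4, leaving n = 3 open. An example in [ABG] shows that (IV) fails if ℚ/ℤ is replaced by ℤ.

On (III), Katz [K] ruled out examples whose fundamental group is finite or ℤ. Alpert, Banerjee and Papasoglu [ABP] proved UW₁(X) ≤ 6·UW₁(X̃) when π₁(X) is virtually cyclic, and UW₁(X) ≤ UW₁(X̃) for surfaces. They left three questions open. Their Question 1 is (III) for arbitrary compact geodesic spaces. Their Question 2 asks whether UW₁(X)/UW₁(X̃) is bounded in terms of b₁(X). Their Question 3 asks this when π₁(X) is free of rank two.

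### New results

**Theorem A.** *For all R ≥ 1 and v > 0 there is a closed Riemannian 3-manifold M, diffeomorphic to a connected sum of copies of S¹×S², such that:*

1. *UW₁(M) ≥ R and UW₁(M̃) ≤ 1.*
2. *The volume of M is at most v, and every non-contractible loop has length at least R.*
3. *Every contractible loop contracts in its ½-neighbourhood. For every coefficient group, every null-homologous 1-cycle bounds in its ½-neighbourhood.*

**Corollary.** *Conjectures (I) and (II) are false for n = 3. The answer to (III) is yes. Conjecture (IV) is false for k = 1.*

**Theorem B.** *Every compact connected Riemannian polyhedron X satisfies*

$$\mathrm{UW}_1(X)\le 12\,(b_1(X)+1)\,\mathrm{UW}_1(\tilde X).$$

Together, the theorems answer all three questions of [ABP]. We do not determine the optimal dependence on b₁.

### Method

Our starting point is the *cactus* of Curien, Le Gall and Miermont [CLM]. This is the tree obtained from a pointed geodesic space by identifying two points at the same distance from the root when they can be joined without moving closer to the root. In [CLM] it is computed by showing that every path must cross certain curves of controlled height.

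We build a surface in which every point is joined to the boundary by a connected set of bounded diameter. In the universal cover, a loop must cross these sets for all the points it encloses. This forces the cover to be close to its cactus.

The cactus depends on its root, so it does not descend to the quotient. We arrange the connecting sets to cross each other so heavily that, by a counting argument of mass-transport type, no invariant substitute exists.

The proof of Theorem A uses only textbook facts. Theorem B also uses Calegari's extremal surfaces.

## 2. The cactus bound

Let (X,d) be a proper geodesic space with a root ρ, and put h = d(ρ,·). The cactus pseudo-distance of [CLM] is

$$d_{\rm Kac}(x,y)=h(x)+h(y)-2\sup_{\gamma:x\to y}\ \min_\gamma h ,$$

where γ ranges over continuous paths. The arguments of this section go back to Gromov and Lawson [GL, §10].

**Lemma 2.1.** *Let η > 0. Suppose that whenever h oscillates by at most η along a path, its endpoints are at distance at most w. Then UW₁(X) ≤ w.*

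*Proof.* The path components of the sets {(i−1)η/2 < h < (i+1)η/2}, i ∈ ℤ, form an open cover of multiplicity at most two by sets of diameter at most w. Map X to its nerve. ∎

**Lemma 2.2.** *If every loop in X contracts in its c-neighbourhood, then d ≤ d_Kac + 6c and UW₁(X) ≤ 6c.*

*Proof.* Let γ join x to y, and let μ be the minimum of h on γ. Form a triangle from γ and geodesics [ρ,x], [ρ,y], and fill it by a disc in its c-neighbourhood. The preimages of the closed c-neighbourhoods of the three sides cover the disc, and each contains the corresponding side. By Sperner's lemma they have a common point. So some o ∈ X is within c of all three sides.

We have h(o) ≥ μ−c. Hence a point of [ρ,x] within c of o has height at least μ−2c, and d(x,o) ≤ h(x)−μ+3c. Adding the same bound for y gives the first claim. Lemma 2.1 now applies with w = 6c+2η, for every η > 0. ∎

## 3. A surface that cannot be cut into small regions

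### 3.1 Construction

For k ≥ 2, let P_k be the dihedrally symmetric right-angled hyperbolic 4k-gon whose sides are alternately *cuff sides*, of length 1, and *seam sides*. It is assembled from 4k Lambert quadrilaterals with acute angle π/(2k). The k segments joining midpoints of opposite cuff sides are its *diagonals*. They pass through the centre and are perpendicular to the cuff sides.

Glue two copies of P_k, the *front tile* and the *back tile*, along their seam sides. The result is a *k-block*: a sphere with 2k geodesic boundary circles, called *cuffs*. We use diagonals only in the front tile. They pair up the cuffs. In each pair, call one cuff an input and the other an output.

Fix integers K ≥ 1 and k₁,…,k_K ≥ 2. Put n = k_{K+1} = 4k₁⋯k_K.

- *Stage 0* consists of n/4 copies of the 2-block. Here we ignore the diagonals and declare all n cuffs to be outputs.
- For 1 ≤ j ≤ K+1, *stage j* consists of n/k_j copies of the k_j-block. It has n inputs and n outputs.

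For 0 ≤ j ≤ K, glue the outputs of stage j to the inputs of stage j+1 by any bijection. Glue isometrically, front side to front side, and compatibly with orientations. These glued cuffs have *level j*.

We obtain a compact oriented hyperbolic surface S with geodesic boundary. The diagonals join into n geodesic arcs, the *strands*. Each strand has its *starting point* on a level-0 cuff, meets one cuff of each level, and ends on ∂S. Every front tile meets a strand. Since stage K+1 is a single block, S is connected. The seam sides join into disjoint simple geodesics, which miss the strands.

View S̃ as a convex subset of the hyperbolic plane. The glued cuffs lift to disjoint *cuff lines*, and the seams lift to disjoint *seam lines*.

A *piece* is a lift of a tile or of a strand. A *chain* is a sequence of pieces in which consecutive pieces meet. For x,y ∈ S̃, let **D(x,y) ≥ 1 be the least number of pieces in a chain from x to y**. This function is invariant under deck transformations and satisfies the triangle inequality. The pieces are compact and locally finite, so D-balls are compact.

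We need two properties.

**(E) Escape.** *Every point of S̃ is joined to ∂S̃ by a chain of at most three pieces.* Take a tile containing the point, a front tile meeting that tile, and a strand.

**(P) Projection.** *Let ℓ ≅ ℝ be a cuff line and π_ℓ the orthogonal projection to ℓ. A chain of m pieces projects onto an interval of length at most m.* Indeed, the tile vertices on ℓ are spaced one unit apart. The perpendiculars at these vertices meet S̃ in seam lines, and no piece has points on both sides of a seam line.

### 3.2 The obstruction

**Proposition 3.1.** *For every integer m ≥ 1, the parameters of S can be chosen so that the following holds. Let S′ be any connected finite cover of S. Let C ⊂ S′ be a compact, properly embedded smooth 1-manifold, with preimage C̃ ⊂ S̃. Then the closure of some component of S̃∖C̃ contains two points x,y with D(x,y) > m.*

*Proof.* Distances in this proof are hyperbolic, unless D is mentioned.

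**Choice of parameters.** The stage-0 tiles in S̃ are congruent and have disjoint interiors, and each carries four starting points. Comparing areas, a ball of radius r contains at most ν(r) starting points, for a function ν independent of all the parameters.

Put K = 2m+1 and N = m(K+3)+1. Choose k₁,…,k_K successively. Let Δ_j be the largest diameter of P₂, P_{k₁},…,P_{k_{j−1}}. Set

$$r_j=N\Delta_j+2m+1,\qquad\text{and choose }\ k_j>K\,\nu(r_j).\tag{1}$$

Call the closures of the components of S̃∖C̃ *regions*. Suppose, for a contradiction, that D ≤ m on every region. Each component of C̃ lies in a region, so it is a circle or a compact arc with endpoints on ∂S̃.

For each such arc whose endpoints lie on different boundary lines, call the geodesic segment with the same endpoints a *chord*. The family of chords is π₁(S′)-invariant, and the endpoints of a chord satisfy D ≤ m.

An arc is homotopic to its chord relative to its endpoints. By invariance of mod 2 intersection numbers, the arc and the chord separate the same pairs of boundary points, and **no two chords cross**.

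**Step 1. Every open interval of length m+1 on a level-0 line ℓ is crossed by a chord.**

Let the interval be (t, t+m+1), and define subsets of S̃ by

$$H_-=\{\pi_\ell\le t\},\qquad H_+=\{\pi_\ell\ge t+m+1\}.$$

Both are connected and unbounded. Both contain points of ∂S̃, namely ends of strands starting on ℓ. By (P), no region meets both.

Since S̃ is simply connected, the graph whose vertices are the regions and whose edges are the components of C̃ is a tree. The regions meeting H₋ and those meeting H₊ form disjoint subtrees. An edge on the path between these subtrees is a component c of C̃ that misses H₋ ∪ H₊ and separates H₋ from H₊.

Both sides of c are unbounded. So c is neither a circle nor an arc with both ends on one boundary line. Its chord lies in the convex set {t < π_ℓ < t+m+1} and separates the boundary points of H₋ from those of H₊. It therefore separates H₋ from H₊, and crosses ℓ in the given interval.

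**Step 2. Each tile has at most one active diagonal.**

Call a lifted diagonal in one of the stages 1,…,K *active* if a single chord crosses both of the cuff lines through its endpoints.

The cuff lines along a tile bound pairwise disjoint half-planes facing away from the tile. A chord crossing two of these lines has one endpoint in each of the two corresponding half-planes. Two different diagonals of the tile determine two pairs of half-planes that alternate in cyclic order. If both diagonals were active, the corresponding chords would be distinct and would cross, which is impossible.

**Step 3. If a chord γ crosses a level-0 line at x, then for some j ∈ {1,…,K} the point x is within NΔ_j + m of the input end of an active diagonal of stage j.**

Fix a chain of at most m pieces joining the endpoints of γ. It meets every cuff line and every seam line that γ crosses.

Let g₁,…,g_s be the cuff lines crossed by γ, in order. Each separates the earlier ones from the later ones, so a piece meets a consecutive set of them. A tile meets at most two of them, and a strand at most K+1. Thus s ≤ m(K+1).

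Likewise, each piece meets at most two of the seam lines crossed by γ, so there are at most 2m of those. The crossing points therefore cut γ into at most N segments, each contained in a tile.

Call the part of γ between g_i and g_{i+1} the *i-th gap*. Each gap lies in a single stage. Call it *good* if one strand of the chain meets both g_i and g_{i+1}, and *bad* otherwise.

Suppose the i-th gap is bad, and take a piece of the chain meeting g_i. Either g_i is the last of our lines that this piece meets, or the piece is a tile and g_{i+1} is the last. So each piece accounts for at most two bad gaps, and there are at most 2m bad gaps. Since K = 2m+1, **some stage j ∈ {1,…,K} contains no bad gap**.

Follow γ forward from x. It first enters stage 0 or stage 1, changes stage by one at each cuff line, and ends in stage K+1. So there is a first gap after x that lies in stage j. Say it is the i-th gap, beginning at x′ ∈ g_i. The line g_i has level j−1. Between x and x′ the chord stays in stages below j, so

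$$\operatorname{dist}(x,x')\le N\Delta_j .$$

This gap is good. Hence a strand of the chain meets g_i and g_{i+1}, and its stage-j diagonal is active. Let a ∈ g_i be the input end of this diagonal.

By (P), the chain projects onto an interval of g_i of length at most m. This interval contains a and the projections of both endpoints of γ. By convexity it contains the projection of all of γ, and in particular x′. Thus dist(x′,a) ≤ m, which proves Step 3.

**Step 4. Counting.**

By Steps 1 and 3, every starting point in S̃ is, for some j, within r_j of the input end of an active diagonal of stage j. Activity is π₁(S′)-invariant, so we may count in S′.

Let q be the degree of S′ → S. Then S′ has qn starting points. By Step 2 it has at most qn/k_j active diagonals of stage j. Each of these accounts for at most ν(r_j) starting points. By (1),

$$qn\ \le\ \sum_{j=1}^K\frac{qn}{k_j}\,\nu(r_j)\ <\ qn,$$

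a contradiction. ∎

## 4. From the surface to a 3-manifold

Let S′ be a connected finite cover of S, and let 𝔻 be the 2-disc. Put

$$M=\partial(S'\times\mathbb D)=(S'\times S^1)\cup(\partial S'\times\mathbb D).$$

This is a connected sum of copies of S¹×S². Projection to the first factor, p: M → S′, induces an isomorphism on π₁ by van Kampen's theorem. We also write p for its lift M̃ → S̃. The fibres of p are circles over interior points and discs over boundary points.

We now realize D by a Riemannian metric on M, up to universal constants. The third dimension lets us place the pieces in disjoint tubes. Travel along a tube will be cheap, while entering or leaving it has a definite cost.

**Lemma 4.1.** *For every v > 0 there is a smooth metric g on M, of volume at most v, whose distance d on M̃ satisfies:*

*(a) diam p⁻¹(Q) ≤ 15 for every piece Q;*

*(b) D(p(x),p(y)) ≤ 5(d(x,y)+1) for all x,y ∈ M̃.*

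*Moreover, the disc fibres of p have diameter at most 1.*

*Proof.* Choose a metric g_S on S′ that is a product near the boundary. Disjoint tiles of S̃ are a definite distance apart, by cocompactness. After scaling g_S, we may therefore assume that

$$\text{points of }\tilde S\text{ at }g_S\text{-distance at most }1\text{ satisfy }D\le2.\tag{2}$$

Give M the product metric g₀ obtained from g_S, a very short circle S¹, and a correspondingly small cap metric on 𝔻 with cylindrical collar. Then p is 1-Lipschitz. We can arrange that its fibres have intrinsic diameter at most 1 and that vol(g₀) ≤ v/2.

For each tile or strand Q of S′, choose a smooth embedded arc a_Q ⊂ Q∖∂S′ such that every point of Q is joined to a_Q inside Q by a path of g_S-length at most 1. For a strand, delete a short terminal segment. For a tile, take an arc through a fine net. Choose distinct points θ_Q ∈ S¹. The *cores* c_Q = a_Q×{θ_Q} are then finitely many disjoint arcs in M.

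Let L_Q be the g₀-length of c_Q. In Fermi coordinates (t,z) ∈ ℝ×ℝ² along a slight extension of c_Q, define the tube

$$U_Q=\{-\varepsilon\le t\le L_Q+\varepsilon,\ |z|\le\varepsilon\}.$$

Define V_Q in the same way with ε/2 in place of ε. For small ε < 1/6, the tubes are disjoint and miss the disc fibres.

For small ε we also have the following detour property: a path in U_Q with endpoints on ∂U_Q can be replaced by a path in ∂U_Q of at most twice its g₀-length. Indeed, the factor is at most π/2 for a long Euclidean solid cylinder, and the coordinates are (1+o(1))-bi-Lipschitz as ε → 0.

Choose smooth functions χ_Q: M → [0,1] that are supported in the interior of U_Q, equal to 1 on V_Q, and nonincreasing in |z|, with |∇χ_Q| = O(1/ε). Choose a smooth λ: M → (0,1] that equals 1 outside the sets V_Q and is so small on the cores that each has λ²g₀-length at most 1. Set

$$g=\lambda^2g_0+\sum_Q d\chi_Q\otimes d\chi_Q .$$

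*Volume.* Each tube has g₀-volume O(ε²), and on it the volume element grows by a factor O(1/ε). So vol(g) ≤ v/2 + O(ε) ≤ v for small ε.

*Proof of (a).* Suppose x,y ∈ M̃ are joined by a path of g₀-length L. If an endpoint lies in a tube, move it radially to the boundary of that tube. This move has g₀-length at most ε and g-length at most 1+ε. Reroute the resulting path along the boundaries of the tubes, where g = g₀. We get

$$d(x,y)\le 2(L+2\varepsilon)+2(1+\varepsilon)\le 2L+3 .$$

Every point of p⁻¹(Q) is within g₀-distance 2 of the lifted core of Q, hence within g-distance 7. The core has g-length at most 1, so (a) follows.

*Proof of (b).* Consider a path in M̃ of g-length less than 1. Each χ_Q varies by less than 1 along it.

If the path meets a lift of some V_Q, it therefore stays in the corresponding lift of U_Q. Its projection then stays within g_S-distance 1 of a single piece, and by (2) its projected endpoints satisfy D ≤ 5. Otherwise g ≥ g₀ along the path, and (2) gives D ≤ 2.

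Now cut a geodesic from x to y into ⌊d(x,y)⌋+1 such paths. ∎

**Lemma 4.2.** *For this metric, every loop in M̃ contracts in its 50-neighbourhood. For every coefficient group, every null-homologous 1-cycle in M bounds in its 50-neighbourhood.*

*Proof.* Let γ be a loop in M̃. Perturb it off the centres of the disc fibres, push it radially out of these discs, and perturb it again. This homotopy moves points by at most 2. Afterwards γ = (γ₁,γ₂) lies in Z×S¹, where Z, the image of γ₁, is a finite graph in the interior of S̃. It suffices to contract this new loop in its 45-neighbourhood.

By (E) and Lemma 4.1(a), the preimage under p of an escape chain has diameter at most 45.

Inside Z×S¹, the loop γ is homotopic to the concatenation of a loop γ₁×{θ} and a loop in the fibre over a point of Z. Slide the second loop along an escape chain to a disc fibre, and contract it there. Both homotopies stay within 45 of γ.

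The interior of S̃ is a topological plane. So γ₁ contracts in the union Ẑ of Z and its relatively compact complementary components in that plane. An escape chain from any point of Ẑ must meet Z. Hence p⁻¹(Ẑ) lies within 45 of γ. This proves the first claim.

For the second claim, move the cycle in the same way into Z×S¹, where Z is now a finite graph in the interior of S′, equal to the projection of the moved cycle. By the Künneth formula, the cycle is homologous in Z×S¹ to z₁×{θ} plus a combination of fibre circles, where z₁ is a cycle in Z. The fibre circles contract as before.

The cycle z₁ is null-homologous in S′, as we see by applying p. So it bounds a simplicial 2-chain in a triangulation of S′ containing Z. With coherent orientations, the coefficient of this chain is constant on each component of S′∖Z, and is zero on the components meeting ∂S′. So a projected escape chain from any point of its support meets Z. The copy of this 2-chain in S′×{θ} therefore lies within 45 of the moved cycle. ∎

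## 5. Proofs of Theorem A and the Corollary

*Proof of Theorem A.* Take an integer W ≥ 300R and put m = 5(2W+3). Choose S by Proposition 3.1.

The nontrivial elements α ∈ π₁(S) with D(x,αx) ≤ m for some x form finitely many conjugacy classes, because S is compact and the pieces are compact and locally finite. The free group π₁(S) is residually finite, so some normal subgroup of finite index avoids these classes. Let S′ be the corresponding cover, and let (M,g) be given by Lemma 4.1.

By Lemma 4.1(b), the systole of M exceeds 2W+2. By Lemmas 4.2 and 2.2, UW₁(M̃) ≤ 300.

Suppose that UW₁(M) < W. Then there is a map f from M to a finite graph Γ with fibres of diameter at most W. By compactness, we can subdivide Γ so that it is bipartite and the preimage of each open vertex star has diameter at most W+1. Let φ₀: Γ → [−1,1] take the values +1 and −1 on the two vertex classes and be linear on edges.

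Identify S′ with S′×{θ} ⊂ M. Choose a smooth φ: S′ → ℝ with |φ − φ₀∘f| < 1, such that 0 is a regular value of φ and of its restriction to ∂S′. Then C = φ⁻¹(0) is a compact properly embedded 1-manifold. Each component of {φ ≥ 0} or of {φ ≤ 0} is mapped by f into one open star, so it has diameter at most W+1 in M.

Each region of S̃ cut out by C̃ thus projects into a ball of radius W+1 in M. By the systole bound, the preimage of this ball is a disjoint union of balls of the same radius. So each region has diameter at most 2W+2 in M̃. By Lemma 4.1(b), D ≤ m on each region, contradicting Proposition 3.1.

Hence UW₁(M) ≥ W. Divide all distances by 300. This gives properties 1 and 2, and property 3 follows from Lemma 4.2. ∎

*Proof of the Corollary.* The statements about (III) and (IV) are immediate.

Take R > 2. Every loop in a 1-ball of M is then contractible in M, so it contracts in the concentric 2-ball. Since v is arbitrarily small and R is arbitrarily large, (I) fails.

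For (II), given r, multiply all distances in M by r. Loops in B(x,r) now contract in B(x,2r). So B(x,r) lifts homeomorphically to the universal cover of B(x,2r). The r-ball about a lift of x is such a lift, and has volume at most r³v. The width is at least rR, so (II) fails. ∎

## 6. Proof of Theorem B

We may assume that UW₁(X̃) is finite. Fix w > UW₁(X̃). Lifting a map to a graph to the universal cover of that graph, we get a map f: X̃ → T to a tree, with fibres of diameter at most w.

We use two known results.

**Virtual freeness.** If X is compact and UW₁(X̃) is finite, then π₁(X) is virtually free. This follows from theorems of Stallings and Dunwoody; see [ABP, §2].

**Calegari's theorem** ([C1]; [C2, Theorem 4.24 and Proposition 2.104]). Let g₁,…,g_k be nontrivial elements of a free group F, no two of which have conjugate nontrivial powers. Suppose their sum vanishes in H₁(F;ℚ). Then there is a map of a compact oriented surface to a K(F,1), π₁-injective on each component, with the following property. Its boundary curves represent powers of the g_i, and the exponents belonging to each g_i add up to the same positive integer.

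**Lemma 6.1.** *Let Φ: X → ℝ² be 1-Lipschitz for the sup norm, and let o ∈ ℝ². Let z₁,…,z_k be loops on which ‖Φ−o‖ > 2w. Write ω(z) for the winding number of Φ∘z about o. If Σ a_i[z_i] = 0 in H₁(X;ℚ), then Σ a_i ω(z_i) = 0.*

*Proof.* **Step 1. If z is contractible and ‖Φ−o‖ > w on z, then ω(z) = 0.**

Choose w₁ > w with ‖Φ−o‖ > w₁ on z. Lift z to a loop z̃ with image Y ⊂ X̃, and regard Φ as a function on X̃. Subdivide the finite tree f(Y) so that the preimage in Y of each closed edge has diameter at most w₁.

Define Ψ: f(Y) → ℝ² by sending each vertex to the Φ-image of one of its preimages in Y, and extending linearly over the edges. Then ‖Ψ∘f − Φ‖ ≤ w₁ on Y. So Ψ misses o, and Φ∘z is homotopic in ℝ²∖{o} to Ψ∘f∘z̃. The latter loop factors through a tree, so ω(z) = 0.

**Step 2. Let u: Σ → X be a π₁-injective map of a compact connected oriented surface with nonempty boundary. If ‖Φ∘u−o‖ > 2w on ∂Σ, then the total winding number of ∂Σ is zero.**

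Put ψ = ‖Φ∘u−o‖, and choose κ > 0 with ψ > 2w+κ on ∂Σ. Take a compact subsurface Σ₀ ⊂ {ψ < w+κ} containing {ψ ≤ w} in its interior. The total winding numbers of ∂Σ and ∂Σ₀ agree. By Step 1, it suffices to show that each component α of ∂Σ₀ is contractible in Σ.

Suppose α is not contractible. It then lifts to a proper periodic line α̃ in the interior of Σ̃. The lift ũ: Σ̃ → X̃ is proper, by π₁-injectivity. By periodicity, the distance between ũα̃(s) and ũα̃(s′) tends to infinity with |s−s′|.

So sufficiently remote positive and negative tails of α̃ have disjoint connected images in T. Choose t ∈ T lying on every path between these two images, and put E = (f∘ũ)⁻¹(t).

The set E meets α̃, and ũ(E) has diameter at most w. Thus E is compact and ψ ≤ 2w+κ on E. In particular, E lies in the interior of Σ̃, which is a topological plane. Hence the two tails of α̃ can be joined by a path avoiding E. This contradicts the choice of t.

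**Step 3. Conclusion.**

Pass to a finite cover of X with free fundamental group, and replace each z_i by its full preimage. This preserves the homology relation and multiplies Σ a_i ω(z_i) by the degree. By Step 1, we may discard contractible loops.

If two of the remaining loops have freely homotopic nontrivial powers, Step 2 applied to an annulus shows that these powers have equal winding numbers. So we may combine the two terms. Repeating this, we may assume that there is no such pair. Discard zero terms, clear denominators, and replace loops by their powers, so that every a_i equals 1. If no loop remains, we are done.

Otherwise apply Calegari's theorem and discard closed components. The surface is homotopy equivalent to a graph, so its homomorphisms on π₁ are realized by a map to our cover of X. Homotope its boundary curves onto the corresponding powers of the z_i. Step 2, applied to each component, gives Σ ω(z_i) = 0. ∎

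*Proof of Theorem B.* We adapt the argument with b₁+1 triangles from [BB] and [ABG]. Put b = b₁(X), fix a root ρ ∈ X, and let h = d(ρ,·). Take s > 2w and η > 0, and put L = 6s+2η.

Suppose that some path γ in a band {r ≤ h ≤ r+η} has endpoints more than (b+1)L apart. Let x₀ be its initial point. For 1 ≤ i ≤ b+1, let x_i be its first point at distance iL from x₀. Since L ≤ 2(r+η), we have r ≥ 3s.

Choose geodesics σ_i from ρ to x_i. Let z_i be the loop formed by σ_{i−1}, the part of γ from x_{i−1} to x_i, and the reverse of σ_i. Put

$$\Phi=(h,\ d(x_0,\cdot)),\qquad o_k=\big(r-s,\ (k-\tfrac12)L\big)\quad(1\le k\le b+1).$$

We claim that ‖Φ−o_k‖ ≥ s on all these loops. On γ, this is clear from the first coordinate. A point of σ_i with |h−(r−s)| < s is within 2s+η of x_i. So its second coordinate differs from (k−½)L by at least L/2−2s−η = s. This proves the claim.

The loop Φ∘z_i meets the line {r−s}×ℝ exactly twice, crossing it in opposite directions. The second coordinates of the crossings are within s+η of (i−1)L and of iL. So its winding number about o_k is ±1 if k = i, and 0 otherwise.

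By Lemma 6.1, the b+1 classes [z_i] are linearly independent in H₁(X;ℚ), which is impossible. So no such path γ exists, and Lemma 2.1 gives UW₁(X) ≤ (b+1)L. Let η → 0, s → 2w and w → UW₁(X̃). ∎
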